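\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{problem}{Problem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}

\DeclareMathOperator*{\E}{\mathbb{E}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\err}{err}
\newcommand{\eps}{\varepsilon}
\newcommand{\zo}{\{0,1\}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Smp}{\mathsf{Samp}}
\newcommand{\Ext}{\mathsf{Ext}}
\newcommand{\Lab}{\mathsf{Lab}}
\newcommand{\Blk}{\mathsf{Blk}}
\newcommand{\Top}{\mathsf{Top}}
\newcommand{\Cond}{\mathsf{Cond}}
\newcommand{\RS}{\mathsf{RS}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}

\title{Averaging Samplers with a Small Leading Constant}
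\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $(\delta,\eps)$ averaging sampler for $\zo^m$ needs about $m+\log(1/\delta)$ random bits and $\Omega(\eps^{-2}\log(1/\delta))$ samples. Xun and Zuckerman came within a power $1+\alpha$ of the second bound using $m+O(\log(1/\delta))$ random bits, with a hidden constant of order $1/\alpha$. They asked whether this constant can be lowered. For every integer $c\ge1$ and every constant $\alpha>0$, we construct an efficient strong sampler with
\[
m+(c+1+\alpha)\log\frac1\delta+O\Big(\log\frac1\eps\Big)\ \text{random bits and}\ \ O\Big(\Big(\frac{1}{\eps^{e_c}}\log\frac1\delta\Big)^{1+\alpha}\Big)\ \text{samples},
\]
where $e_c=2+1/(2^c-1)$. When $O(m)$ bits are allowed in place of $m$, we bring the coefficient of $\log(1/\delta)$ arbitrarily close to its optimal value: $(1+\alpha)\log(1/\delta)+O(m+\log(1/\eps))$ random bits suffice for $O((\eps^{-3}\log(1/\delta))^{1+\alpha})$ samples.

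As applications, we obtain strong extractors with seed length $(1+\alpha)\log n+(3+\alpha)\log(1/\eps)+O(1)$ and linear output length for every constant entropy rate. We also obtain explicit binary codes of length $O((n/\eps^3)^{1+\alpha})$ with list size $\poly(n/\eps)$ at radius $1/2-\eps$.
\end{abstract}

\section{Introduction}

The mean of a function $f:\zo^m\to[0,1]$ can be estimated by averaging its values at independent random points. Accuracy $\eps$ and failure probability $\delta$ take $O(\log(1/\delta)/\eps^2)$ points, and each point costs $m$ random bits. An averaging sampler gives the same guarantee with correlated points that are generated from a short random string.

\begin{definition}[\cite{BR94,Zuc97}]
A function $\Smp:\zo^n\times[t]\to\zo^m$ is a \emph{strong $(\delta,\eps)$ averaging sampler} with $n$ random bits and $t$ samples if, for all $f_1,\dots,f_t:\zo^m\to[0,1]$,
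\[
\Pr_{x\in\zo^n}\left[\,\left|\frac1t\sum_{i=1}^t\big(f_i(\Smp(x,i))-\E f_i\big)\right|>\eps\right]\le\delta .
\]
We drop the word ``strong'' if this is required only when $f_1=\dots=f_t$.
\end{definition}

Table~\ref{table:samplers} lists the relevant bounds. Canetti, Even, and Goldreich~\cite{CEG95} showed that, on large domains, the coefficient of $\log(1/\delta)$ in the number of random bits is at least $1$ and the exponent of $1/\eps$ in the number of samples is at least $2$. The coefficient determines how weak a random source the sampler can tolerate. If a sampler uses about $\kappa\log(1/\delta)$ random bits, then it still works when those bits have entropy rate slightly above $1-1/\kappa$.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|}
\hline
Reference & Method & Random Bits & Sample Complexity\\
\hline\hline
\cite{CEG95} & Lower bound & $m+\Delta-\log t-O(1)$ & $\Omega(\Delta/\eps^2)$\\
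\hline\hline
\cite{Gil98} & Expander walks & $m+O(\Delta/\eps^2)$ & $O(\Delta/\eps^2)$\\
\hline
\cite{RVW00} & Zig-zag extractors & $m+(1+\alpha)\Delta$ & $\poly(\Delta/\eps)$\\
\hline
\cite{XZ25} & Almost $\ell$-wise independence & $m+O(\Delta/\alpha)$ & $O((\Delta/\eps^2)^{1+\alpha})$\\
\hline\hline
Theorem~\ref{thm:main} & Labelers, $c$ rounds & $m+(c+1+\alpha)\Delta$ & $O((\Delta/\eps^{e_c})^{1+\alpha})$\\
\hline
Theorem~\ref{thm:one} & Labelers, one round & $O(m)+(1+\alpha)\Delta$ & $O((\Delta/\eps^{3})^{1+\alpha})$\\
\hline
Theorem~\ref{thm:general} & Labelers, $c$ rounds & $O(m)+c\Delta$ & $O((m^3\Delta/\eps^{e_c})^{1+\alpha})$\\
\hline
\end{tabular}
\caption{Averaging samplers, with $\Delta=\log(1/\delta)$ and $e_c=2+1/(2^c-1)$. Additive terms $O(\log(\Delta/\eps))$ in the number of random bits are omitted.}
\label{table:samplers}
\end{table}

Reingold, Vadhan, and Wigderson~\cite{RVW00} achieved coefficient $1+\alpha$, with a number of samples that is an unspecified polynomial. Xun and Zuckerman~\cite{XZ25} reduced the number of samples to $O((\eps^{-2}\log(1/\delta))^{1+\alpha})$. Their analysis gives a coefficient of order $1/\alpha$, and it stays above $3$ however many samples are allowed. Cheng and Wu~\cite{CW26} recently extended these bounds to matrix-valued functions, again with an unspecified coefficient. Xun and Zuckerman asked whether the randomness of their sampler can be brought closer to that of~\cite{RVW00}. We phrase the question quantitatively.

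\begin{problem}\label{problem}
For a given constant $\kappa>1$, how few samples can an efficient sampler take if it uses about $m+\kappa\log(1/\delta)$ random bits?
\end{problem}

\subsection{Our Averaging Sampler}

For an integer $c\ge1$, let
\[
e_c=2+\frac1{2^c-1},\qquad\text{so that}\qquad e_1=3,\quad e_2=\frac73,\quad e_3=\frac{15}7,\quad\dots
\]
Our first theorem shows that each additional $\log(1/\delta)$ random bits cut the excess in the exponent of $1/\eps$ by more than half.

\begin{theorem}\label{thm:main}
For every constant integer $c\ge1$ and every constant $\alpha>0$, there is an efficient strong $(\delta,\eps)$ averaging sampler for $\zo^m$ with $m+(c+1+\alpha)\log\frac1\delta+O(\log\frac1\eps)$ random bits and $O((\eps^{-e_c}\log\frac1\delta)^{1+\alpha})$ samples.
\end{theorem}

For $\alpha\le1$, apply the theorem with $c=\lceil\log(1/\alpha)\rceil+1$ and with $\alpha/4$ in place of $\alpha$. This gives the sample complexity of~\cite{XZ25} with coefficient less than $\log(1/\alpha)+4$.

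At the price of a constant factor on $m$, the coefficient can be taken arbitrarily close to $1$.

\begin{theorem}\label{thm:one}
For every constant $\alpha>0$, there is an efficient strong $(\delta,\eps)$ averaging sampler for $\zo^m$ with $(1+\alpha)\log\frac1\delta+O(m+\log\frac1\eps)$ random bits and $O((\eps^{-3}\log\frac1\delta)^{1+\alpha})$ samples.
\end{theorem}

We derive Theorem~\ref{thm:main} from the following sampler, which is most useful on small domains. For $c=1$ its coefficient is exactly optimal.

\begin{theorem}\label{thm:general}
For every constant integer $c\ge1$ and every constant $\alpha>0$, there is an efficient strong $(\delta,\eps)$ averaging sampler for $\zo^m$ with $c\log\frac1\delta+O(m+\log\frac1\eps+\log\log\frac1\delta)$ random bits and $O((m^3\eps^{-e_c}\log\frac1\delta)^{1+\alpha})$ samples.
\end{theorem}

These results answer Problem~\ref{problem} only in part. We do not reach exponent $2+\alpha$ with a coefficient independent of $\alpha$. We also do not resolve the older question of obtaining $O(m+\log(1/\delta))$ random bits together with $O(\eps^{-2}\log(1/\delta))$ samples \cite[Open Problem 4.24]{Vad12}. The constants in our additive terms are large, so the improvement is for $\log(1/\delta)\gg\log(1/\eps)$. This includes the setting $\eps=1/\poly(m)$, $\delta=\exp(-\poly(m))$ of Bellare and Rompel~\cite{BR94}.

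\subsection{Randomness Extractors}

A random variable has \emph{min-entropy} at least $k$ if no value has probability above $2^{-k}$.

\begin{definition}[\cite{NZ96}]
A function $\Ext:\zo^n\times\zo^d\to\zo^m$ is a \emph{strong $(k,\eps)$ extractor} if $(\Ext(X,Y),Y)$ is within statistical distance $\eps$ of uniform whenever $X$ has min-entropy at least $k$ and $Y$ is uniform and independent of $X$.
\end{definition}

The best possible seed length is $\log(n-k)+2\log(1/\eps)\pm O(1)$~\cite{RT00}. The extractor of~\cite{XZ25} is within a factor $1+\alpha$ of this, provided that the entropy rate is close enough to $1$. For arbitrary entropy, Guruswami, Umans, and Vadhan~\cite{GUV09} obtain seed length $\log n+O(\log(k/\eps))$. We get the constant $3+\alpha$ in front of $\log(1/\eps)$ at every constant rate.

\begin{theorem}\label{thm:ext1}
For all constants $\alpha,\beta\in(0,1)$ there is a constant $\theta>0$ such that, for all $n$ and $2^{-\theta n}\le\eps\le1/2$, there is an efficient strong $(\beta n,\eps)$ extractor with $m=\lfloor\theta n\rfloor$ and $d\le(1+\alpha)\log n+(3+\alpha)\log(1/\eps)+O(1)$.
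\end{theorem}

With $O(\log m)$ further seed bits, we can handle all entropies, and we can lower $3$ to $7/3$ once the rate exceeds $1/2$.

\begin{theorem}\label{thm:ext2}
For every constant integer $c\ge1$ and every constant $\alpha>0$, there is a constant $C$ such that the following holds. Whenever $(1-1/c)n+C(m+\log(n/\eps))\le k\le n$, there is an efficient strong $(k,\eps)$ extractor with $m$ output bits and $d\le(1+\alpha)\log n+(e_c+\alpha)\log(1/\eps)+O(\log(2m))$.
\end{theorem}

\subsection{List-Decodable Codes}

A map from $n$-bit messages to $t$-bit codewords is \emph{$(\rho,L)$ list-decodable} if every Hamming ball of radius $\rho t$ contains the codewords of at most $L$ messages.

\begin{theorem}\label{thm:code}
For every constant integer $c\ge1$ and every constant $\alpha>0$, there is a binary code with $n$-bit messages and length $O((n/\eps^{e_c})^{1+\alpha})$ that is encodable in time $\poly(n/\eps)$ and is $(\frac12-\eps,L)$ list-decodable for $L=2^{(1-1/c)n}\poly(n/\eps)$.
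\end{theorem}

For $c=1$ the lists have polynomial size. The closest earlier result is due to Guruswami and Rudra~\cite{GR11}, who obtain length $O(n^3/\eps^{3+\alpha})$ or $O(n/\eps^{5+\alpha})$ in time $\poly(n/\eps)$. For constant $\eps$ they had already obtained length $O(n/\eps^3)$~\cite{GR08}. Their codes come with efficient decoders, whereas we only bound the list size. The codes of~\cite{XZ25} have length $O(n/\eps^{2+\alpha})$ and list size $2^{(1-\Omega(1))n}$.

\subsection{Techniques}

\paragraph{Blocks.}
We split the samples into $N$ blocks. The random string $x$ assigns a short label to each block, and the label is the random input of an inner sampler that produces the block's samples. We may ignore an $\eps$ fraction of the blocks, so we hope to take $N\approx\eps^{-1}\log(1/\delta)$ blocks of about $\eps^{-2}$ samples each. This is the count that gives $\eps^{-3}$ for concatenated codes~\cite{GR08}.

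Two difficulties arise. A coefficient near $1$ forces us to handle strings $x$ of very low entropy rate, while the near-optimal inner sampler of~\cite{XZ25} needs labels of high rate. Moreover, the number of blocks with bad labels may grow only like $N^\alpha$. The condenser of~\cite{GUV09} can meet either requirement, but its analysis does not give both. Our main technical contribution, which we call a \emph{labeler}, gets around this with two ideas.

\begin{enumerate}
\item \emph{Two opposite orders of lengths.} A somewhere condenser~\cite{BKSSW10,Raz05,Zuc07} gives a constant number of rows, one of which has high rate. We derive a label from each row, run one inner sampler per label, and XOR the samples. The rows are correlated, so a bad row might cancel the good one. To prevent this, we map each row first to an intermediate \emph{source} and then to its label. The sources increase geometrically in length, and the labels decrease geometrically. Every other row then has either a much shorter source or a much shorter label than the good row, and a union bound disposes of it.

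\item \emph{One seed for three steps.} Computing a label takes three seeded steps, and the block index is the only seed. Giving each step a fixed third of the index would leave about $N^{2/3}$ bad blocks. Instead we cut the index into $R$ pieces and use every way of splitting them into three intervals. A counting argument on the tree of prefixes shows that this sharing costs only a factor $O(N^{2/R})$.
\end{enumerate}

\paragraph{Further rounds.}
To go below exponent $3$, we use smaller blocks, each with error $\tau\gg\eps$. Each block comes in many versions, whose errors average to at most $\eps/4$. A second sampler picks one version per block, and it needs accuracy only about $\eps/\tau$. If that sampler has exponent $e$, the result has exponent $3-2/e$. Each such round costs $\log(1/\delta)$ random bits plus lower-order terms.

\paragraph{Related ideas.}
Repeated sub-sampling goes back to~\cite{BR94}. Shrinking the number of blocks polynomially in each round, with fresh randomness, is familiar from~\cite{KMN11,CRSW13,GKM18}. What we add is a round that costs $\log(1/\delta)$ bits instead of a multiple of that. The first idea above performs a task like that of Cohen's correlation breakers~\cite{Coh16}, and geometrically decreasing lengths are a standard way to limit correlations (see, e.g.,~\cite{CGR24}). Trying several seeds so that one of them succeeds appears in the error reduction of~\cite{RRV99}. A seed length with dependence $(1+\alpha)\log(1/\eps)$ on the error was achieved for strong one-bit dispersers in~\cite{BDT20}.

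\section{Preliminaries}

\paragraph{Notation.}
Logarithms are base $2$, and $[t]=\{1,\dots,t\}$. Unless stated otherwise, $m\ge1$ and $\delta,\eps\in(0,1/2]$, and we write $\Delta=\log(1/\delta)$. The \emph{density} of $\cB\subseteq\zo^b$ is $|\cB|/2^b$. A sampler is \emph{efficient} if each sample is computable in time $\poly(m+\Delta+\log(1/\eps))$. Other maps are efficient if they are computable in time polynomial in their input and output lengths. A sampler may ignore some of its random bits. The $O(\cdot)$ notation may hide any quantity that has been declared a constant.

\subsection{Known Samplers}

\begin{theorem}[{\cite[Corollary 7.3]{RVW00}}, see also {\cite[Theorem 6.1]{Gol11}}]\label{thm:rvw}
For every constant $\alpha>0$, there is an efficient $(\delta,\eps)$ averaging sampler for $\zo^m$ with $m+(1+\alpha)\Delta+O(\log(1/\eps))$ random bits and $2^d$ samples, where $d=O(\log(\Delta/\eps))$.
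\end{theorem}

\begin{theorem}[\cite{XZ25}, see also \cite{CW26}]\label{thm:xz}
For every constant $\alpha>0$ there is a constant $C_0\ge1$ such that, for all $m$ and $\delta\le\eps$, there is an efficient strong $(\delta,\eps)$ averaging sampler for $\zo^m$ with at most $m+C_0\Delta$ random bits and at most $C_0(\Delta/\eps^2)^{1+\alpha}$ samples.
\end{theorem}

\subsection{Composition of Samplers}

\begin{lemma}[\cite{XZ25}]\label{lem:compose}
Let $\Smp_1$ be a $(\delta_1,\eps_1)$ averaging sampler for $\zo^m$ with $2^d$ samples, and let $\Smp_2$ be a strong $(\delta_2,\eps_2)$ averaging sampler for $\zo^d$. Then $((x_1,x_2),i)\mapsto\Smp_1(x_1,\Smp_2(x_2,i))$ is a strong $(\delta_1+\delta_2,\eps_1+\eps_2)$ averaging sampler.
\end{lemma}

We will also need to prescribe the number of samples exactly.

\begin{lemma}\label{lem:pad}
A strong $(\delta,\eps)$ averaging sampler with $t$ samples gives, for every integer $T\ge t$, a strong $(\delta,2\eps)$ averaging sampler with $T$ samples and the same random bits.
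\end{lemma}

\begin{proof}
Repeat the samples cyclically, so that each is used at most $2T/t$ times. Given $f_1,\dots,f_T$, apply the original sampler to the functions $F_i=\frac{t}{2T}\sum_{j\equiv i\ (\mathrm{mod}\ t)}f_j$, which take values in $[0,1]$. The error for the $f_j$ is twice the error for the $F_i$.
\end{proof}

\subsection{Condensers}

We use three condensers. For each one, we need a bound on the number of inputs whose outputs often land in prescribed sparse sets.

The first is polynomial evaluation. Let $a\ge b$ and $\ell=\lfloor a/b\rfloor$. For $z\in\zo^a$, read the first $\ell b$ bits of $z$ as a polynomial of degree less than $\ell$ over $\F_{2^b}$, and let $\RS_b(z,y)\in\zo^b$ be its value at $y$. We identify any set of at most $2^b$ seeds with a subset of $\F_{2^b}$.

\begin{lemma}\label{lem:rs}
Let $0<\gamma\le1$ and $\log T\le\gamma b/2$, and let $\cB_1,\dots,\cB_T\subseteq\zo^b$ have density at most $2^{-\gamma b}$. The set of $z\in\zo^a$ such that $\RS_b(z,y)\in\cB_y$ for at least $a/b$ seeds $y\in[T]$ has density at most $2^{-\gamma a/4}$.
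\end{lemma}

\begin{proof}
For uniform $z$, the values at any $\ell$ seeds are independent and uniform. The density is therefore at most $T^\ell2^{-\gamma b\ell}\le2^{-\gamma b\ell/2}$, and $b\ell\ge a/2$.
\end{proof}

The second comes from Parvaresh--Vardy codes.

\begin{theorem}[\cite{GUV09}]\label{thm:guv}
Let $q$ be a power of two, and let $n,s,h$ be positive integers. There is a map $\Gamma:\F_q^n\times\F_q\to\F_q^s$, computable in time $\poly(n,s,\log q,\log h)$, such that every $S\subseteq\F_q^n$ with $|S|\le h^s$ satisfies
\[
\big|\{(y,\Gamma(x,y)):x\in S,\ y\in\F_q\}\big|\ge(q-nhs)|S|.
\]
\end{theorem}

\begin{corollary}\label{cor:guv}
Let $\cD_y\subseteq\F_q^s$ for $y\in\F_q$, and suppose that $L=\sum_y|\cD_y|<h^s$. Then at most $L$ inputs $x$ satisfy $\Gamma(x,y)\in\cD_y$ for more than $nhs$ seeds $y$.
\end{corollary}

\begin{proof}
Otherwise let $S$ consist of $L+1\le h^s$ such inputs. They produce at most $L+(q-nhs-1)|S|<(q-nhs)|S|$ pairs, contradicting Theorem~\ref{thm:guv}.
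\end{proof}

The third uses no seed and has several outputs, called rows.

\begin{theorem}[\cite{BKSSW10,Raz05,Zuc07}]\label{thm:somewhere}
For all constants $\rho,\beta\in(0,1)$ there are constants $D$ and $\mu>0$ such that the following holds for all sufficiently large $B$. There are efficient maps $\Cond_1,\dots,\Cond_D:\zo^B\to\zo^{B'}$, with $\mu B\le B'\le B$, such that whenever $Z$ has min-entropy at least $\rho B$, the tuple $(\Cond_r(Z))_{r\in[D]}$ is $2^{-\Omega(B)}$-close to a convex combination of distributions, each of which has a row of min-entropy at least $(1-\beta)B'$.
\end{theorem}

\begin{corollary}\label{cor:somewhere}
In the setting of Theorem~\ref{thm:somewhere}, let $B$ be sufficiently large and let $\cE_1,\dots,\cE_D\subseteq\zo^{B'}$ have density at most $2^{-2\beta B'}$. Then fewer than $2^{\rho B}$ strings $z$ satisfy $\Cond_r(z)\in\cE_r$ for all $r$.
\end{corollary}

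\begin{proof}
Otherwise let $Z$ be uniform on these strings. If row $r$ of a distribution has min-entropy at least $(1-\beta)B'$, it lies in $\cE_r$ with probability at most $2^{-\beta B'}$. Hence $1\le2^{-\beta B'}+2^{-\Omega(B)}$, which fails for large $B$.
\end{proof}

\section{Construction of Labelers}

Suppose we XOR several samplers, each run on its own label. The result succeeds with high probability over any one label, however the others are fixed. Its set of failures therefore has the following shape.

\begin{definition}
A set $\cB\subseteq\zo^{b_1}\times\dots\times\zo^{b_M}$ is \emph{$\gamma$-thin} if, for every $g\in[M]$ and every fixing of the coordinates other than $g$, the values of coordinate $g$ that give an element of $\cB$ have density at most $2^{-\gamma b_g}$.
\end{definition}

\begin{definition}
A map $\Lab:\zo^n\times[N]\to\zo^{b_1}\times\dots\times\zo^{b_M}$ is a \emph{$(\gamma,A,L)$ labeler} if, for all $\gamma$-thin sets $\cB_1,\dots,\cB_N$, all but at most $L$ strings $x$ satisfy
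\[
|\{v\in[N]:\Lab(x,v)\in\cB_v\}|\le A .
\]
\end{definition}

The goal of this section is the following theorem.

\begin{theorem}\label{thm:labeler}
For all constants $\alpha,\gamma\in(0,1)$ there is a constant $C$ such that the following holds for all integers $n\ge1$, $N\ge2$ and $b\ge C\log N$.
\begin{enumerate}
\item[(a)] There is an efficient $(\gamma,\ CnbN^\alpha,\ 2^{Cb})$ labeler on $\zo^n\times[N]$.
\item[(b)] If $n\ge Cb$, there is an efficient $(\gamma,\ C(n/b)N^\alpha,\ 2^{\alpha n})$ labeler on $\zo^n\times[N]$.
\end{enumerate}
In both cases there are at most $C$ labels, and each has length between $b$ and $Cb$.
\end{theorem}

\subsection{The Construction}

\paragraph{Constants.}
Let $\rho=\alpha/8$, $R=\lceil8/\alpha\rceil$ and $\lambda=\lceil16/\gamma\rceil+1$. Let $D$ and $\mu$ be given by Theorem~\ref{thm:somewhere} for this $\rho$ and for $\beta=\gamma/128$. There is one label for each triple
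\[
(i,j,r),\qquad 1\le i<j\le R-1,\quad r\in[D].
\]
Number the triples $g=1,\dots,M$ \emph{so that $j$ is nondecreasing}. Define the source lengths and the label lengths by
\[
n_g=\lambda^{M+g}b\qquad\text{and}\qquad b_g=\lambda^{M-g}b .
\]
Since $1/(\lambda-1)\le\gamma/16$, every $g$ satisfies
\begin{equation}\label{eq:lengths}
\sum_{g'<g}n_{g'}\le\frac{\gamma n_g}{16}\qquad\text{and}\qquad\sum_{g'>g}b_{g'}\le\frac{\gamma b_g}{16}.
\end{equation}
The constant $C$ is chosen last, sufficiently large in terms of all of these constants.

\paragraph{The tree of seeds.}
Let $P$ be the least power of two with $P^R\ge N$, so that $2\le P\le2N^{1/R}$. View $[P]^R$ as the set of leaves of a complete $P$-ary tree, whose nodes at depth $i$ are the prefixes of length $i$. For a node $v$, we write $v_{\le i}$, $v_{(i,j]}$ and $v_{>j}$ for the corresponding substrings. Identify $[N]$ with the first $N$ leaves. Since $b\ge C\log N$, we may assume
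\begin{equation}\label{eq:seeds}
\log(P^R)<\min\{\rho,\gamma/32\}\cdot b .
\end{equation}

\paragraph{Shortening the input.}
For a node $p$ at depth $i\ge1$, we define a string $Z(x,p)\in\zo^B$.
\begin{itemize}
\item In case (a), let $B$ be the least multiple of $R!\log P$ that is at least $n_M/\mu$. Then $B=O(b)$. Let $\Gamma_i$ be the map of Theorem~\ref{thm:guv} with $q=P^i$, $s=B/\log q$ and $h=\lceil q^{2\rho}\rceil$. Regard $x\in\zo^n$ as an element of $\F_q^n$ and $p$ as an element of $\F_q$, and set $Z(x,p)=\Gamma_i(x,p)$.
\item In case (b), let $B=n$ and $Z(x,p)=x$. Here $B\ge Cb\ge n_M/\mu$.
\end{itemize}
In both cases the rows of the somewhere condenser on $B$ bits have length $B'\ge n_M$.

\paragraph{The labels.}
For a leaf $v$ and a triple $g=(i,j,r)$, define the source and the label
\begin{align*}
S_g(x,v_{\le j})&=\RS_{n_g}\big(\Cond_r(Z(x,v_{\le i})),\ v_{(i,j]}\big),\\
Y_g(x,v)&=\RS_{b_g}\big(S_g(x,v_{\le j}),\ v_{>j}\big).
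\end{align*}
Set $\Lab(x,v)=(Y_1(x,v),\dots,Y_M(x,v))$. This map is efficient, and its labels have the stated number and lengths.

\subsection{Proof of Theorem~\ref{thm:labeler}}

The following count is what lets the three seeded steps share one seed.

\begin{lemma}\label{lem:tree}
Let $X$ be a set of leaves of a complete $P$-ary tree of depth $d\ge1$, and let $\ell\ge1$. Suppose that at most $a$ nodes at depths $1,\dots,d-1$ are marked, and that each unmarked node at these depths has at most $\ell$ elements of $X$ below it. Then $|X|\le\ell P(1+a)$.
\end{lemma}

\begin{proof}
Regard the leaves as unmarked. Assign each element of $X$ to the first unmarked node after the root on the path to it. The parent of that node is either the root or a marked node, so at most $P(1+a)$ nodes are used. Each is assigned at most $\ell$ elements.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:labeler}]
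Fix $\gamma$-thin sets $\cB_v$, and let $\cB_v$ be empty for leaves outside $[N]$. Call a leaf $v$ \emph{bad for $x$} if $\Lab(x,v)\in\cB_v$. We pull the sets $\cB_v$ back through the construction. None of the sets defined below depends on $x$. The bound on the number of seeds that Lemma~\ref{lem:rs} requires always holds by~\eqref{eq:seeds}.

\paragraph{Step 1: from labels to sources.}
Let $\ell_1=\lambda^{2M}$, so that $\ell_1\ge n_g/b_g$ for all $g$. Fix a triple $g=(i,j,r)$ and a node $p$ at depth $j$. We construct a set $\cC_{g,p}\subseteq\zo^{n_g}$ of density at most $2^{-\gamma n_g/16}$ such that, for all $x$,
\begin{equation}\label{eq:step1}
S_g(x,p)\notin\cC_{g,p}\quad\Longrightarrow\quad\text{at most $\ell_1$ leaves below $p$ are bad for $x$.}
\end{equation}

Fix candidate values $\sigma=(\sigma_1,\dots,\sigma_{g-1})$ for the earlier sources, with $\sigma_{g'}\in\zo^{n_{g'}}$. For each leaf $v$ below $p$ and each earlier triple $g'=(i',j',r')$, they determine a label $y_{g'}=\RS_{b_{g'}}(\sigma_{g'},v_{>j'})$. Let
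\[
\cB_v^\sigma=\{y_g:\ (y_1,\dots,y_M)\in\cB_v\text{ for some }y_{g+1},\dots,y_M\}.
\]
By thinness, a union bound over the later labels, and~\eqref{eq:lengths}, this set has density at most $2^{\gamma b_g/16-\gamma b_g}\le2^{-\gamma b_g/2}$.

Let $\cC^\sigma$ be the set of $z\in\zo^{n_g}$ such that $\RS_{b_g}(z,v_{>j})\in\cB_v^\sigma$ for at least $\ell_1$ leaves $v$ below $p$. By Lemma~\ref{lem:rs}, it has density at most $2^{-\gamma n_g/8}$. Define $\cC_{g,p}=\bigcup_\sigma\cC^\sigma$. By~\eqref{eq:lengths} there are at most $2^{\gamma n_g/16}$ choices of $\sigma$, so $\cC_{g,p}$ has the claimed density.

To verify~\eqref{eq:step1}, fix $x$. Every earlier triple has $j'\le j$, so its source is the same at all leaves below $p$. Let $\sigma$ list these sources. Each bad leaf $v$ below $p$ then satisfies $\RS_{b_g}(S_g(x,p),v_{>j})\in\cB_v^\sigma$. If $S_g(x,p)\notin\cC^\sigma$, there are fewer than $\ell_1$ such leaves.

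Call a node $p$ at depth $j\in[R-1]$ \emph{open for $x$} if $S_g(x,p)\in\cC_{g,p}$ for every triple $g$ with middle entry $j$. In particular, all nodes at depth $1$ are open. By~\eqref{eq:step1}, a node that is not open has at most $\ell_1$ bad leaves below it.

\paragraph{Step 2: from sources to the shortened input.}
Let $\ell_2=B/b$, so that $\ell_2\ge B'/n_g\ge1$ for all $g$. Fix $1\le i<j\le R-1$ and a node $p'$ at depth $i$. For $r\in[D]$ and $g=(i,j,r)$, let $\cE_r$ be the set of $w\in\zo^{B'}$ such that
\[
\RS_{n_g}(w,p_{(i,j]})\in\cC_{g,p}
\]
for at least $\ell_2$ nodes $p$ at depth $j$ below $p'$. By Lemma~\ref{lem:rs}, $\cE_r$ has density at most $2^{-\gamma B'/64}=2^{-2\beta B'}$. By Corollary~\ref{cor:somewhere}, the set
\[
\cD_{j,p'}=\{z\in\zo^B:\ \Cond_r(z)\in\cE_r\text{ for all }r\}
\]
has fewer than $2^{\rho B}$ elements.

If $Z(x,p')\notin\cD_{j,p'}$, then some row $r$ of $Z(x,p')$ lies outside $\cE_r$. For $g=(i,j,r)$, fewer than $\ell_2$ nodes $p$ at depth $j$ below $p'$ then have $S_g(x,p)\in\cC_{g,p}$. Thus
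\begin{equation}\label{eq:step2}
Z(x,p')\notin\cD_{j,p'}\quad\Longrightarrow\quad\text{at most $\ell_2$ nodes at depth $j$ below $p'$ are open for $x$.}
\end{equation}

\paragraph{Step 3: from the shortened input to $x$.}
Let $A_0=2nB(P^R)^{2\rho}$ in case (a), and let $A_0=0$ in case (b). Fix $i<j$. We claim that, for all but $2^{2\rho B}$ strings $x$,
\begin{equation}\label{eq:step3}
\text{at most $A_0$ nodes $p'$ at depth $i$ satisfy }Z(x,p')\in\cD_{j,p'}.
\end{equation}
By~\eqref{eq:seeds}, the sets $\cD_{j,p'}$ with $p'$ at depth $i$ have total size at most $P^i2^{\rho B}<2^{2\rho B}$. In case (b), every $x$ outside their union satisfies~\eqref{eq:step3}. In case (a) we have $h^s\ge2^{2\rho B}$ and $nhs\le A_0$, so the claim follows from Corollary~\ref{cor:guv}.

Discard every $x$ that violates~\eqref{eq:step3} for some pair $i<j$. This removes at most $R^22^{2\rho B}$ strings, which is at most $2^{Cb}$ in case (a) and at most $2^{\alpha n}$ in case (b).

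\paragraph{Counting bad leaves.}
Let $x$ be a remaining string, and fix $j\in[R-1]$. Cut the tree at depth $j$, and mark the nodes $p'$ at depths $1,\dots,j-1$ for which $Z(x,p')\in\cD_{j,p'}$. By~\eqref{eq:step2}, \eqref{eq:step3} and Lemma~\ref{lem:tree}, at most $\ell_2P(1+RA_0)$ nodes at depth $j$ are open.

Now apply Lemma~\ref{lem:tree} to the whole tree, marking the open nodes. The number of bad leaves is at most
\[
\ell_1P\big(1+R\ell_2P(1+RA_0)\big)=O\big(\ell_2P^2(1+A_0)\big).
\]
Both $P^2$ and $(P^R)^{2\rho}$ are $O(N^{\alpha/4})$. In case (a) we have $\ell_2=O(1)$ and $B=O(b)$, so the count is $O(nbN^{\alpha/2})$. In case (b) it is $O((n/b)N^{\alpha/4})$. The hidden constants do not depend on $C$, which completes the proof.
\end{proof}

\section{Construction of Averaging Samplers}

\subsection{One Block}

We first turn a tuple of labels into $W$ versions of a block of $G$ samples. Consider a map
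\[
\Blk:\big(\zo^{b_1}\times\dots\times\zo^{b_M}\big)\times[G]\times[W]\to\zo^m .
\]
Given $f_1,\dots,f_G:\zo^m\to[0,1]$, define the error of version $w$ by
\[
\err_y(w)=\frac1G\sum_{u=1}^G\big(f_u(\Blk(y,u,w))-\E f_u\big).
\]
Say that $y$ is \emph{$(\tau,\eta)$-good} if $|\err_y(w)|\le\tau$ for every $w$ and $|\frac1W\sum_w\err_y(w)|\le\eta$.

\begin{lemma}\label{lem:block}
For every constant $\alpha\in(0,1)$ there is a constant $\gamma\in(0,1)$ such that, for every constant $C$, there is a constant $C_1$ with the following property. Let $0<\eta\le\tau\le1/2$ and $b\ge C_1(m+\log(1/\eta))$. Let $M\le C$ and $b\le b_1,\dots,b_M\le Cb$. Then there is an efficient map $\Blk$ with
\[
G=O((b/\tau^2)^{1+\alpha}),\qquad W=O((b/\eta^2)^{1+\alpha}),\qquad W\text{ a power of two},
\]
such that, for all $f_1,\dots,f_G$, the tuples that are not $(\tau,\eta)$-good form a $\gamma$-thin set.
\end{lemma}

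\begin{proof}
Let $C_0$ be as in Theorem~\ref{thm:xz}, and set $\gamma=1/(8C_0)$ and $\delta_g=2^{-2\gamma b_g}$. For large $C_1$ we have $\delta_g\le\eta/2$ and
\[
m+C_0\log(1/\delta_g)=m+b_g/4\le\lfloor b_g/2\rfloor .
\]
By Theorem~\ref{thm:xz} and Lemma~\ref{lem:pad}, we can choose $G$ and $W$ as stated so that, for every $g$, there is a strong $(\delta_g,\tau)$ sampler $\Smp_g$ with $G$ samples and a strong $(\delta_g,\eta)$ sampler $\Smp'_g$ with $W$ samples, each using at most $\lfloor b_g/2\rfloor$ random bits. Split the label $y_g$ into two halves $y_g'$ and $y_g''$, and define
\[
\Blk(y,u,w)=\bigoplus_{g=1}^M\big(\Smp_g(y_g',u)\oplus\Smp'_g(y_g'',w)\big).
\]

Fix all labels except $y_g$. If we also fix $y_g''$ and $w$, then $\Blk(y,u,w)$ is $\Smp_g(y_g',u)$ shifted by a string that depends only on $u$. A shift does not change the mean of $f_u$. Hence $|\err_y(w)|>\tau$ with probability at most $\delta_g$ over $y_g'$.

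If we instead fix $y_g'$, then $\Blk(y,u,w)=\Smp'_g(y_g'',w)\oplus a_{u,w}$ for fixed strings $a_{u,w}$. Apply $\Smp'_g$ to the functions $F_w(z)=\frac1G\sum_uf_u(z\oplus a_{u,w})$. This shows that $|\frac1W\sum_w\err_y(w)|>\eta$ with probability at most $\delta_g$ over $y_g''$.

The values of $y_g$ for which $y$ is not good therefore have density at most $(W+1)\delta_g$. For large $C_1$ we have $W+1\le2^{\gamma b}$, so this density is at most $2^{-\gamma b_g}$.
\end{proof}

\subsection{One-Layer Composition}

\begin{lemma}[Reduction Lemma]\label{lem:reduction}
Let $\eps/4\le\tau\le1/2$, and suppose we are given:
\begin{itemize}
\item the map $\Blk$ of Lemma~\ref{lem:block} with parameters $\tau$ and $\eta=\eps/4$;
\item a $(\gamma,\eps N/4,L)$ labeler $\Lab$ on $\zo^n\times[N]$, with the same $\gamma$ and the same label lengths;
\item a strong $(\delta',\eps/(4\tau))$ averaging sampler $\Top$ for the domain $[W]$, with $N$ samples and $n'$ random bits.
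\end{itemize}
Then
\[
\Smp\big((x,x'),(v,u)\big)=\Blk\big(\Lab(x,v),\,u,\,\Top(x',v)\big)
\]
is a strong $(\delta'+L2^{-n},\eps)$ averaging sampler for $\zo^m$ with $n+n'$ random bits and $NG$ samples.
\end{lemma}

\begin{proof}
Fix functions $f_{v,u}$ for $v\in[N]$ and $u\in[G]$. Let $\cB_v$ be the set of tuples that are not $(\tau,\eps/4)$-good for $f_{v,1},\dots,f_{v,G}$. These sets are $\gamma$-thin. Except with probability $L2^{-n}$ over $x$, the set $V=\{v:\Lab(x,v)\notin\cB_v\}$ therefore omits at most $\eps N/4$ blocks. Fix such an $x$, and let $E_v(w)$ be the error of version $w$ of block $v$.

Define $F_v(w)=\frac12+E_v(w)/(2\tau)$ for $v\in V$, and $F_v=0$ otherwise. These functions take values in $[0,1]$ and do not depend on $x'$. Write $w_v=\Top(x',v)$. Except with probability $\delta'$ over $x'$,
\[
\left|\frac1N\sum_{v\in V}\Big(E_v(w_v)-\E_wE_v(w)\Big)\right|\le2\tau\cdot\frac{\eps}{4\tau}=\frac\eps2 .
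\]
We have $|\E_wE_v(w)|\le\eps/4$ for $v\in V$, and $|E_v(w_v)|\le1$ for all $v$. The total error $|\frac1N\sum_vE_v(w_v)|$ is thus at most $\eps/2+\eps/4+\eps/4$.
\end{proof}

When $\tau=\eps/4$, the sampler $\Top$ is allowed error $1$. We may then take it to be constant, with $n'=0$ and $\delta'=0$.

\subsection{Iterated Composition}

In the next proofs we assume $\alpha\le1$, and we set $\Lambda=\Delta/\eps$ and $\alpha'=\alpha/8$. We take $\gamma$ from Lemma~\ref{lem:block} for $\alpha'$, and then $C$ from Theorem~\ref{thm:labeler} for $\alpha'$ and $\gamma$. Finally, we set
\[
b=\lceil C_2(m+\log\Lambda)\rceil
\]
for a sufficiently large constant $C_2$. This $b$ meets the requirement of Lemma~\ref{lem:block} for $\eta=\eps/4$. Every $N$ that we use is at most $(b\Lambda)^{O(1)}$, with an exponent independent of $C_2$. Hence the requirement $b\ge C\log N$ of Theorem~\ref{thm:labeler} also holds once $C_2$ is large.

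\begin{proof}[Proof of Theorem~\ref{thm:general}]
We use induction on $c$, for all $\alpha$ at once. Let
\[
\tau=\frac\eps4\quad\text{if }c=1,\qquad\qquad\tau=\frac{\eps^{1-1/e_{c-1}}}2\quad\text{if }c\ge2 .
\]
Since $e_1=3$ and $e_c=3-2/e_{c-1}$, we have $\eps\tau^2=\Theta(\eps^{e_c})$ in both cases. Lemma~\ref{lem:block} gives
\[
G=O\big((m\tau^{-2}\log\Lambda)^{1+\alpha'}\big)\qquad\text{and}\qquad\log W=O(\log(m\Lambda)).
\]

If $c=1$, let $\Top$ be constant and put $t'=1$. If $c\ge2$, the induction hypothesis gives a strong $(\delta/2,\eps/(8\tau))$ sampler for $[W]$. Its accuracy equals $\eps^{1/e_{c-1}}/4$, so it has
\[
n'=(c-1)\Delta+O(\log(m\Lambda))\ \text{random bits and}\ \ t'=O\big((\Lambda\log^3(m\Lambda))^{1+\alpha'}\big)\ \text{samples}.
\]

Set
\[
n=\lceil\Delta+1+Cb\rceil\qquad\text{and}\qquad N=\max\Big\{t',\ \big\lceil(4Cnb/\eps)^{1/(1-\alpha')}\big\rceil\Big\}.
\]
Then $CnbN^{\alpha'}\le\eps N/4$, so Theorem~\ref{thm:labeler}(a) gives a $(\gamma,\eps N/4,L)$ labeler with $L2^{-n}\le\delta/2$. If $c\ge2$, we obtain $\Top$ by extending the sampler above to $N$ samples with Lemma~\ref{lem:pad}. Lemma~\ref{lem:reduction} now gives an efficient strong $(\delta,\eps)$ sampler with $n+n'=c\Delta+O(m+\log\Lambda)$ random bits.

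It remains to count samples. Both $nb/\eps$ and $\Lambda\log^3(m\Lambda)$ are $O(m^2\Lambda\log^3\Lambda)$, and $1/(1-\alpha')\le1+2\alpha'$. Therefore
\[
NG=O\left(\Big(\frac{m^3\Delta\log^4\Lambda}{\eps\tau^2}\Big)^{1+2\alpha'}\right)=O\left(\Big(\frac{m^3\Delta}{\eps^{e_c}}\Big)^{1+\alpha}\right),
\]
where we used $\log^4\Lambda=O(\Lambda^{\alpha'})$ and $(1+\alpha')(1+2\alpha')\le1+\alpha$.
\end{proof}

Reducing the domain first removes the dependence of the sample complexity on $m$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:rvw} gives a $(\delta/2,\eps/2)$ sampler for $\zo^m$ with $m+(1+\alpha/2)\Delta+O(\log(1/\eps))$ random bits and $2^d$ samples, where $d=O(\log\Lambda)$. Theorem~\ref{thm:general} gives a strong $(\delta/2,\eps/2)$ sampler for $\zo^d$ with $c\Delta+O(\log\Lambda)$ random bits and
\[
O\big((d^3\Delta/\eps^{e_c})^{1+\alpha/2}\big)=O\big((\Delta/\eps^{e_c})^{1+\alpha}\big)
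\]
samples. Compose them by Lemma~\ref{lem:compose}. The term $O(\log\Lambda)$ is at most $\alpha\Delta/2+O(\log(1/\eps))$, which gives the stated number of random bits.
\end{proof}

With a single round we can avoid that reduction. In part (b) of Theorem~\ref{thm:labeler}, longer labels allow fewer blocks, and this offsets the growth in the block size.

\begin{proof}[Proof of Theorem~\ref{thm:one}]
If $m\ge\Delta$, use Theorem~\ref{thm:main} with $c=1$, which takes $O(m+\log(1/\eps))$ random bits. Assume now that $m<\Delta$. Let $\tau=\eps/4$, let $\Top$ be constant, and set
\[
n=\Big\lceil\frac{\Delta+1}{1-\alpha'}+Cb\Big\rceil\qquad\text{and}\qquad N=\Big\lceil\Big(\frac{4Cn}{b\eps}\Big)^{1/(1-\alpha')}\Big\rceil .
\]
Theorem~\ref{thm:labeler}(b) gives a $(\gamma,\eps N/4,2^{\alpha'n})$ labeler, and $2^{\alpha'n-n}\le\delta$. By Lemma~\ref{lem:reduction}, we obtain an efficient strong $(\delta,\eps)$ sampler with $n\le(1+\alpha)\Delta+O(m+\log(1/\eps))$ random bits. Its number of samples is
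\[
NG=O\left(\Big(\frac n{b\eps}\cdot\frac b{\eps^2}\Big)^{1+2\alpha'}\right)=O\big((\Delta/\eps^3)^{1+\alpha}\big),
\]
because $n=O(\Delta+\log(1/\eps))$.
\end{proof}

\section{Applications to Extractors and Codes}

\subsection{Applications to Extractors}

\begin{lemma}[\cite{Zuc97}]\label{lem:ext}
A strong $(\delta,\eps)$ averaging sampler with $n$ random bits and $2^d$ samples is a strong $(n-\log(1/\delta)+\log(1/\eps),\,2\eps)$ extractor with seed length $d$.
\end{lemma}

By Lemmas~\ref{lem:pad} and~\ref{lem:ext}, to construct a strong $(k,\eps)$ extractor with seed length $\lceil\log t\rceil$, it suffices to construct a strong $(2^{-\Delta},\eps/4)$ sampler with $t$ samples and at most $n$ random bits, where
\[
\Delta=n-k+\log(2/\eps).
\]

\begin{proof}[Proof of Theorem~\ref{thm:ext1}]
Here $\Delta=(1-\beta)n+\log(2/\eps)$. Apply Theorem~\ref{thm:one} with $\min\{\alpha/3,\beta/2\}$ in place of $\alpha$. The sampler uses at most $(1-\beta/2)n+O(m+\log(1/\eps))$ random bits. Since $m$ and $\log(1/\eps)$ are at most $\theta n$, this is at most $n$ for small $\theta$. The bound on the seed length follows from $\Delta=O(n)$.
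\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ext2}]
Here $\Delta\le n/c-C(m+\log(n/\eps))+\log(2/\eps)$, and so $\Delta\le n$ for large $C$. Apply Theorem~\ref{thm:general} with $\alpha/3$ in place of $\alpha$. The sampler uses $c\Delta+O(m+\log(n/\eps))$ random bits, which is at most $n$ for large $C$. The bound on the seed length follows from $\Delta\le n$ and $e_c\le3$.
\end{proof}

\subsection{Application to List-Decodable Codes}

We use the correspondence of Ta-Shma and Zuckerman~\cite{TZ04}, in which the codeword of $x$ is its sequence of samples.

\begin{proof}[Proof of Theorem~\ref{thm:code}]
Let $\Delta=(n-C\log(n/\eps))/c$ for a large constant $C$, and let
\[
L=2^{n-\Delta+1}=2^{(1-1/c)n}\poly(n/\eps).
\]
If $\Delta<1$, then $L\ge2^n$ and any map will do. Otherwise Theorem~\ref{thm:general} with $m=1$ gives a strong $(2^{-\Delta},\eps/2)$ sampler with at most $n$ random bits and $t=O((n/\eps^{e_c})^{1+\alpha})$ samples. Encode $x\in\zo^n$ as $(\Smp(x,i))_{i\in[t]}$.

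Given a word $z\in\zo^t$, let $f_i$ be the indicator function of the bit $z_i$, so that $\E f_i=1/2$. If the codeword of $x$ is within distance $(1/2-\eps)t$ of $z$, then the sampler has error at least $\eps$ on $x$. There are at most $2^{n-\Delta}\le L$ such messages.
\end{proof}

\section{Open Problems}

\begin{itemize}
\item Can $O((\eps^{-2}\log(1/\delta))^{1+\alpha})$ samples be achieved with a coefficient of $\log(1/\delta)$ that does not depend on $\alpha$? An efficient sampler that is asymptotically optimal in both resources would do this when $m=o(\log(1/\delta))$.
\item Can the exponent $3$ in Theorem~\ref{thm:one} be lowered? Lowering it in the case $c=1$ of Theorem~\ref{thm:general} would improve on the cubic dependence on $1/\eps$ in the codes of~\cite{GR08,GR11}.
\item Can $c+1$ be replaced by $c$ in Theorem~\ref{thm:main}? The extra $\log(1/\delta)$ bits are spent only on reducing the domain.
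\end{itemize}

\end{document}
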